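\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bB}{\overline{\mathrm{B}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Homeomorphism groups made discrete]{A Mayer--Vietoris argument for homeomorphism groups made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in all dimensions, of Thurston's theorem that the map $\B\Homeo^{\delta}(M)\to \B\Homeo(M)$ is a homology isomorphism for a closed manifold $M$. The homotopy fiber of this map has a subcomplex for each open subset of $M$, and we show by acyclic carriers that the acyclicity of these subcomplexes passes to unions. The theorem then follows from Mather's theorem for $\bR^n$ by adding one coordinate box at a time. The same argument, applied also to bounded homeomorphisms of $\bR^n$, treats homeomorphisms of a compact manifold that fix the boundary pointwise.
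\end{abstract}
\maketitle

\section{Introduction}
Many theorems about manifolds, such as de Rham's theorem and Poincar\'e duality, can be proved in two steps. One checks the statement for convex open sets, and one shows that it holds for $U\cup V$ whenever it holds for $U$, $V$ and $U\cap V$. We show that Thurston's theorem on homeomorphism groups made discrete has a proof of this kind.

\subsection{Thurston's theorem}
For a compact manifold $M$, let $\Homeo_{\partial}(M)$ be the group of homeomorphisms that fix $\partial M$ pointwise, with the compact-open topology. For a topological group $G$, let $G^{\delta}$ be the underlying discrete group. A space is \emph{acyclic} if its reduced integral homology vanishes. Mather \cite{Mat71} proved that $\B\Homeo_c^{\delta}(\bR^n)$ is acyclic, where the subscript stands for compact support. The corresponding global statement is due to Thurston \cite{Thu74}.

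\begin{thm}[Thurston]\label{Main}
Let $M$ be a compact topological manifold, possibly with boundary. Let $G$ be $\Homeo_{\partial}(M)$, or any subgroup that contains the path component of the identity. Then the map
\[
\eta\colon \B G^{\delta}\to \B G
\]
has an acyclic homotopy fiber. In particular, it induces an isomorphism on homology.
\end{thm}

Thurston obtained this from a comparison between foliated bundles and Haefliger structures. His method is explained in \cite{Mat11} and developed further in \cite{Nar23}, and Meigniez \cite{Mei21} gave a geometric proof of that comparison in the smooth setting. For homeomorphisms, the standard reference is McDuff \cite{McD80}, who follows Segal \cite{Seg78} in using monoids of embeddings and homology fibrations.

Proofs without foliation theory have been given in low dimensions. Jekel \cite{Jek12} treated the circle. Nariman \cite[Theorems 1.1 and 2.3]{Nar20} treated compact oriented manifolds of dimension at most $3$ by cutting them into disks. His proof needs the contractibility of several complexes of submanifolds and, in dimension $3$, the prime decomposition and Haken hierarchies. Theorem \ref{Main} contains both of his statements.

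\subsection{On the proof}
To an open set $U\subset M$ we associate the part $X(U)$ of the homotopy fiber of $\eta$ that is supported in $U$. The one new step is Proposition \ref{glue}. It says, up to a slight shrinking of $U$, that $X(U\cup V)$ is acyclic if $X(U)$, $X(V)$ and $X(U\cap V)$ are. Its proof takes a page, and it replaces the Haefliger spaces, homology fibrations and complexes of submanifolds of the proofs above. Neither the dimension nor the topology of $M$ plays a role.

For closed manifolds we quote, besides the Alexander trick, only Mather's theorem and the deformation theorem of Edwards and Kirby \cite{EK71}. The latter concerns the topology of $G$ near the identity and says nothing about $G^{\delta}$. It is also the source of the local contractibility and isotopy extension theorems on which \cite{McD80} and \cite{Nar20} rely. For manifolds with boundary we use in addition its uniform version, due to Yagasaki \cite{Yag14}.

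Several of the ideas are borrowed. The use of fragmentation in the homotopy fiber is Thurston's. In the smooth setting, his chain level fragmentation reduces $k$-cycles to simplices supported in $k$ members of an open cover; see \cite{HR99}, and see \cite{Bow11} for its combination with the spectral sequence of a cover. We need only the factorization of a small homeomorphism into two factors. The chain homotopy in Proposition \ref{glue} is built by the method of \cite{EM53}, with carriers that grow with the dimension as in proofs of the Vietoris--Begle theorem. The induction over open sets is the classical one \cite[Chapter V]{Bre93}. In Section \ref{boundary} we repeat Mather's argument, and we pass from bounded homeomorphisms of $\bR^n$ to the disk as in Kirby's torus trick. Sequences of concentric spheres were used to study the disk, in bounded cohomology, in \cite{FMN24}.

\subsection{Outline}
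Section \ref{supports} explains the idea and defines $X(U)$. Section \ref{gluing} proves the gluing statement and completes the proof for closed manifolds. Section \ref{boundary} is needed only when $\partial M\neq\emptyset$.

\section{Restricting supports in the homotopy fiber}\label{supports}
The idea is as follows. After subdivision, a simplex $\sigma$ of $X(U\cup V)$ is a family of small homeomorphisms, so it factors as $ab$ with $a$ supported in $U$ and $b$ supported in $V$. Consider all ways of multiplying $\sigma$ by a family supported in $U$. They are parametrized by $X(U)$, and those for which the product is supported in $V$ are parametrized by $X(U\cap V)$. If both are acyclic, nothing obstructs moving a cycle into $X(V)$ one simplex at a time.

\subsection{A model for the homotopy fiber}
Let $S_{\bullet}$ denote the singular complex. For a topological group $G$, the constant simplices form a copy of $G^{\delta}$ in the simplicial group $S_{\bullet}(G)$. As in \cite{Nar20}, we use $\B|S_{\bullet}(G)|$ as the model for $\B G$. The homotopy fiber of the map of classifying spaces induced by a simplicial subgroup is the space of cosets. So the homotopy fiber of $\eta$ is
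\[
\bB G=G^{\delta}\backslash S_{\bullet}(G).
\]
A $k$-simplex of $\bB G$ is a continuous map $\sigma\colon\Delta^k\to G$, taken up to left multiplication by a constant. It has a unique \emph{based} representative, which sends the first vertex $v_0$ to $1$. Hence $\bB G$ has a single vertex and depends only on the path component of $1$. In Theorem \ref{Main} we may therefore take $G=\Homeo_{\partial}(M)$.

Products and inverses of maps into $G$ are always taken pointwise. If $\tau$ is a $k$-simplex of $\bB G$ and $f\colon \Delta^k\to G$ is continuous, then $\tau f$ is a well defined $k$-simplex of $\bB G$. We use unnormalized chains throughout.

\subsection{Supports and fragmentation}
Let $G=\Homeo_{\partial}(M)$. For $g\in G$, let $\supp(g)$ be the closure of the set of points moved by $g$. For a closed set $C\subset M$, put $G_C=\{g\in G\mid\supp(g)\subset C\}$. A map into $G$ is \emph{supported in} an open set $U$ if its image lies in $G_C$ for some closed $C\subset U$.

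We use the deformation theorem \cite[Theorem 5.1]{EK71} in the following form, which is \cite[Theorem 1.1]{Yag14} with $\pi=\id$ and $W=M$.

\begin{thm}[Edwards--Kirby]\label{EK}
Let $K,D\subset M$ be closed sets with closed neighborhoods $K',D'$. To every $g\in G$ that is the identity on $D'$ and is sufficiently close to $1$, one can assign $a(g)\in G$, continuously in $g$, so that $a(g)$ is the identity on $K\cup D$ and agrees with $g$ outside $K'$.
\end{thm}

\begin{lem}\label{axioms}
Supports have the following properties.
\begin{itemize}
\item[(S1)] Each $G_C$ is a subgroup, and $G_{\emptyset}$ is trivial.
\item[(S2)] If $C\subset U$ with $C$ closed and $U$ open, there is a closed $C'\subset U$ such that $gG_Cg^{-1}\subset G_{C'}$ for all $g$ near $1$.
\item[(S3)] If $C\subset U\cup V$ with $C$ closed and $U,V$ open, then on a neighborhood of $1$ in $G_C$ one can write $g=a(g)b(g)$, where $a$ and $b$ are continuous maps into $G$ supported in $U$ and $V$ respectively.
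\end{itemize}
\end{lem}
\begin{proof}
Property (S1) is clear. For (S2), take $C'$ to be a closed neighborhood of $C$ in $U$. For (S3), cover $C$ by open sets $U',V'$ whose closures lie in $U,V$. Apply Theorem \ref{EK} to $K=\overline{V'}$ and $D=M\setminus(U'\cup V')$, with $K'\subset V$ and $D'\cap C=\emptyset$. Then $a(g)$ is the identity outside $U'$, and $b(g)=a(g)^{-1}g$ is the identity outside $K'$.
\end{proof}

\begin{defn}\label{defX}
For an open set $U\subset M$, let $X(U)\subset \bB G$ be the simplicial subset of those simplices that have a representative supported in $U$.
\end{defn}

By (S1), the maps $\Delta^k\to G$ supported in $U$ form a group. So a simplex lies in $X(U)$ if and only if its based representative is supported in $U$. It follows that $X(\emptyset)$ is a point, that $X(U)\cap X(V)=X(U\cap V)$, and that
\begin{equation}\label{mult}
\tau\in X(U)\iff \tau f\in X(U)\qquad\text{whenever $f$ is supported in $U$.}
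\end{equation}
Since closed subsets of $M$ are compact, $X$ preserves directed unions. Finally $X(M)=\bB G$, so Theorem \ref{Main} is the case $U=M$ of the following.

\begin{thm}\label{main}
For $G=\Homeo_{\partial}(M)$, the simplicial set $X(U)$ is acyclic for every open $U\subset M$.
\end{thm}

\section{Gluing acyclic open sets}\label{gluing}
Propositions \ref{glue} and \ref{boxes} use nothing about $G$ except (S1)--(S3). They hold for any topological group whose elements are assigned closed supports in a compact manifold $M$ with these three properties. We call an open set $U$ \emph{good} if $X(U)$ is acyclic.

\subsection{The union of two open sets}
\begin{prop}\label{glue}
Let $V,U_0,U_1,\dots$ be open sets with $\overline{U_j}\subset U_{j+1}$, and let $U=\bigcup_j U_j$. If $V$, all $U_j$ and all $U_j\cap V$ are good, then $U\cup V$ is good.
\end{prop}
\begin{proof}
Let $z$ be a $q$-cycle of $X(U\cup V)$ with $q\geq 1$. As $V$ is good, it suffices to show that $z$ is homologous to a cycle of $X(V)$.

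The based representatives of the simplices of $z$ take values in $G_C$ for some closed $C\subset U\cup V$. After discarding finitely many $U_j$ and renumbering, we have $C\subset U_0\cup V$. Choose a neighborhood $N$ of $1$ in $G$ such that
\begin{itemize}
\item[(i)] the factorization (S3) for $C\subset U_0\cup V$ is defined on $N\cap G_C$;
\item[(ii)] for $j<q$, conjugation by an element of $N$ takes maps supported in $U_j$ to maps supported in $U_{j+1}$.
\end{itemize}
Condition (ii) comes from (S2) applied to $\overline{U_j}\subset U_{j+1}$.

Barycentric subdivision and its chain homotopy to the identity are given by precomposition with affine maps. They therefore act on the chains of $X(U\cup V)$ and do not enlarge supports. After subdividing enough times, we may assume that $\sigma(s)^{-1}\sigma(t)\in N\cap G_C$ for each simplex $\sigma$ of $z$ and all $s,t$. Let $Z$ be the set of simplices of $z$ together with all their faces. We identify each $\sigma\in Z$ with its based representative, which takes values in $N\cap G_C$.

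For a $k$-simplex $\sigma\in Z$, define simplicial subsets of $S_{\bullet}(\Delta^k)\times \bB G$ by
\begin{align*}
E(\sigma)&=\{(\alpha,\tau)\mid \tau\cdot(\sigma\circ\alpha)^{-1}\in X(U_k)\},\\
F(\sigma)&=\{(\alpha,\tau)\in E(\sigma)\mid \tau\in X(V)\}.
\end{align*}
Note that $e(\sigma)=(\id,\sigma)$ is a $k$-simplex of $E(\sigma)$.

\medskip
\noindent{\bf Claim 1:} $E(\sigma)$ and $F(\sigma)$ are acyclic.

By (i), we can write $\sigma=ab$ with $a$ supported in $U_0\subset U_k$ and $b$ supported in $V$. Consider the automorphism of $S_{\bullet}(\Delta^k)\times\bB G$ given by
\[
(\alpha,\tau)\mapsto(\alpha,\rho),\qquad \rho=\tau\cdot(b\circ\alpha)^{-1}.
\]
We have $\tau\cdot(\sigma\circ\alpha)^{-1}=\rho\cdot(a\circ\alpha)^{-1}$. By \eqref{mult}, this lies in $X(U_k)$ exactly when $\rho$ does, and $\tau$ lies in $X(V)$ exactly when $\rho$ does. Hence
\[
E(\sigma)\cong S_{\bullet}(\Delta^k)\times X(U_k),\qquad F(\sigma)\cong S_{\bullet}(\Delta^k)\times X(U_k\cap V),
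\]
and both are acyclic by hypothesis. $\blacksquare$

\medskip
\noindent{\bf Claim 2:} Let $\epsilon_i\colon\Delta^{k-1}\to\Delta^k$ be the inclusion of the $i$-th face. Then $(\alpha,\tau)\mapsto(\epsilon_i\circ\alpha,\tau)$ defines a map of pairs
\[
\epsilon_{i*}\colon (E(d_i\sigma),F(d_i\sigma))\to(E(\sigma),F(\sigma)).
\]

The based representative of $d_i\sigma$ is $g^{-1}(\sigma\circ\epsilon_i)$, where $g=\sigma(\epsilon_i(v_0))\in N$. So if $(\alpha,\tau)\in E(d_i\sigma)$, then $\tau\cdot(\sigma\circ\epsilon_i\circ\alpha)^{-1}g$ has a representative $\rho$ supported in $U_{k-1}$. The simplex $\tau\cdot(\sigma\circ\epsilon_i\circ\alpha)^{-1}$ is then represented by $\rho g^{-1}$, and hence by $g\rho g^{-1}$, which is supported in $U_k$ by (ii). The condition $\tau\in X(V)$ is unaffected. $\blacksquare$

\medskip
By induction on $k$, we now choose for each $k$-simplex $\sigma\in Z$ a relative chain $h(\sigma)\in C_{k+1}(E(\sigma),F(\sigma))$ with
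\begin{equation}\label{homotopy}
\partial h(\sigma)=e(\sigma)-\sum_{i}(-1)^i\epsilon_{i*}h(d_i\sigma),
\end{equation}
where the sum is empty for $k=0$. The right side is a relative cycle. Indeed, $d_ie(\sigma)=\epsilon_{i*}e(d_i\sigma)$, so by \eqref{homotopy} for the faces its boundary consists of terms from faces of codimension two, and these cancel in pairs. By Claim 1 it is a relative boundary, so $h(\sigma)$ exists.

By \eqref{mult}, the projection $\pi(\alpha,\tau)=\tau$ maps $(E(\sigma),F(\sigma))$ to $(X(U\cup V),X(V))$. It satisfies $\pi\epsilon_{i*}=\pi$ and $\pi e(\sigma)=\sigma$. Extend $\pi h$ linearly. Then \eqref{homotopy} gives
\[
\partial\,\pi h(z)=z-\pi h(\partial z)=z\qquad\text{in } C_q(X(U\cup V),X(V)).
\]
So $z$ is homologous to a cycle of $X(V)$.
\end{proof}

\subsection{Reducing to boxes}
Fix a finite atlas of $M$, whose charts we identify with open subsets of $H^n=\bR^{n-1}\times[0,\infty)$. A \emph{box} is a set
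\[
Q=H^n\cap\prod_{i=1}^n(s_i,t_i)
\]
whose closure in $H^n$ is compact and lies in a chart. We allow the empty box. The intersection of two boxes in one chart is a box, and the closure of a nonempty box is an $n$-disk. Moving all endpoints inward by $1/(j+1)$ gives boxes $Q^j$ with $\overline{Q^j}\subset Q^{j+1}$ and $\bigcup_jQ^j=Q$.

\begin{prop}\label{boxes}
If all boxes are good, then all open subsets of $M$ are good.
\end{prop}
\begin{proof}
First, a union of boxes $Q_1,\dots,Q_m$ in one chart is good, by induction on $m$. Take $V=Q_m$ and $U_j=Q_1^j\cup\dots\cup Q_{m-1}^j$. Both $U_j$ and $U_j\cap V$ are unions of $m-1$ boxes, so Proposition \ref{glue} applies. Passing to directed unions, every open subset of a chart is good.

Next, an open set $W$ covered by charts $O_1,\dots,O_m$ is good, again by induction on $m$. Take $V=W\cap O_m$, and write $W\cap(O_1\cup\dots\cup O_{m-1})$ as a union of open sets $U_j$ with $\overline{U_j}\subset U_{j+1}$. Both $U_j$ and $U_j\cap V$ are covered by $m-1$ charts, so Proposition \ref{glue} applies.
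\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for closed manifolds]
Let $Q$ be a nonempty box, so that $Q\cong\bR^n$. The singular simplices of $G$ supported in $Q$ form the increasing union of the simplicial groups $S_{\bullet}(\Homeo_{\partial}(\overline{Q^j}))$. This union is contractible by the Alexander trick, and $X(Q)$ is its quotient by the free action of $\Homeo_c^{\delta}(Q)$. Thus $X(Q)\simeq\B\Homeo_c^{\delta}(\bR^n)$, which is acyclic by Mather's theorem \cite{Mat71}. Now apply Proposition \ref{boxes}.
\end{proof}

\section{Sending the boundary to infinity}\label{boundary}
Mather's theorem does not cover a box that meets $\partial M$, because elements of $\Homeo_{\partial}(M)$ need not be the identity near $\partial M$. The local statement that we need instead is the acyclicity of $\bB\Homeo_{\partial}(D^n)$. We obtain it by applying Section \ref{gluing} to a second group.

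\subsection{Bounded homeomorphisms}
Let $\Gamma$ be the group of homeomorphisms $g$ of $\bR^n$ such that $g$ and $g^{-1}$ are uniformly continuous and $\sup_x|g(x)-x|<\infty$. It is a topological group under the supremum metric. Let $p\colon\bR^n\to T^n=\bR^n/\bZ^n$ be the projection. For $g\in\Gamma$, define $\supp(g)\subset T^n$ to be the closure of $p(\{x\mid g(x)\neq x\})$.

Applying Theorem \ref{EK} on all sheets of $p$ at once gives the following result. It is \cite[Theorem 1.1]{Yag14} with $\pi=p$ and $W=\bR^n$. There $a(g)$ is joined to $g$ by a path in the uniform topology, so it is again bounded.

\begin{thm}[Yagasaki]\label{Yag}
Let $K,D\subset T^n$ be closed sets with closed neighborhoods $K',D'$. To every $g\in \Gamma$ that is the identity on $p^{-1}(D')$ and is sufficiently close to $1$, one can assign $a(g)\in \Gamma$, continuously in $g$, so that $a(g)$ is the identity on $p^{-1}(K\cup D)$ and agrees with $g$ outside $p^{-1}(K')$.
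\end{thm}

With this in place of Theorem \ref{EK}, the proof of Lemma \ref{axioms} shows that supports in $\Gamma$ satisfy (S1)--(S3).

\begin{prop}\label{bounded}
$\bB\Gamma$ is acyclic.
\end{prop}
\begin{proof}
In this proof $X$ refers to $\Gamma$. Give $T^n$ an atlas of small cubes. By Proposition \ref{boxes}, it suffices to show that boxes are good, which we do by Mather's infinite repetition. Let $q\geq1$, and assume that $H_i(X(Q))=0$ for $0<i<q$ and all boxes $Q$. A class in $H_q(X(Q))$ comes from some $z\in H_q(X(P))$, where $P$ is a box with $\overline P\subset Q$. We must show that the inclusion $\iota\colon X(P)\to X(Q)$ kills $z$.

Identify $Q$ with $\bR^n$ so that $\overline P\subset\{1<|x|<2\}$. Choose a radial homeomorphism that is $x\mapsto x/2$ for $|x|\leq2$ and the identity for $|x|\geq3$. Let $\theta\in\Gamma$ act by this homeomorphism on every component of $p^{-1}(Q)$, and as the identity elsewhere. There is a path $\theta_t$ from $1$ to $\theta$ supported in $Q$. For $g\in\Gamma_{\overline P}$, put
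\[
\psi(g)=\prod_{k\geq1}\theta^kg\theta^{-k},\qquad \phi(g)=g\,\psi(g).
\]
The factors have disjoint supports. Since $g$ preserves each component of $p^{-1}(\overline P)$, the $k$-th factor moves points by at most $\varepsilon_k$, where $\varepsilon_k\to0$ independently of $g$. So the product converges uniformly in $g$ and on $\bR^n$. Hence $\psi$ and $\phi$ are continuous homomorphisms $\Gamma_{\overline P}\to\Gamma$ supported in $Q$, and they induce maps $X(P)\to X(Q)$.

Since $\psi(g)=\theta\phi(g)\theta^{-1}$, we have $\psi(\sigma)=\phi(\sigma)\theta^{-1}$ in $X(Q)$. Right multiplication by the path $\theta_t^{-1}$ is therefore a homotopy from $\phi$ to $\psi$, and $\phi_*z=\psi_*z$.

On the other hand, the image of $\psi$ commutes with $\Gamma_{\overline P}$, so $(\sigma,\tau)\mapsto\sigma\,\psi(\tau)$ is a well defined map $X(P)\times X(P)\to X(Q)$. It restricts to $\iota$ and $\psi$ on the two factors, and to $\phi$ on the diagonal. By the K\"unneth theorem and the induction hypothesis, $H_q(X(P)\times X(P))$ is the direct sum of the groups $H_q$ of the two factors. Thus $\phi_*z=\iota_*z+\psi_*z$, and so $\iota_*z=0$.
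\end{proof}

\subsection{The disk}
Call a homeomorphism $c\colon\bR^n\to\operatorname{int}(D^n)$ \emph{radial} if it maps each ray from the origin into itself and each sphere about the origin onto such a sphere. Such a $c$ is uniformly continuous. An element $g\in\Gamma$ changes the direction of $x$ by an angle that tends to $0$ as $|x|\to\infty$. So $cgc^{-1}$ extends by the identity to $\partial D^n$, and we obtain a continuous injective homomorphism
\[
c_*\colon\Gamma\to\Homeo_{\partial}(D^n).
\]

\begin{lem}\label{radial}
For every compact set $L\subset\Homeo_{\partial}(D^n)$, there is a radial $c$ such that $g\mapsto c^{-1}gc$ is a continuous map $L\to\Gamma$.
\end{lem}
\begin{proof}
We may assume that $L=L^{-1}$. The elements of $L$ preserve the interior, and $|g(y)-y|\to0$ as $|y|\to1$, uniformly in $g\in L$. So we can inductively choose radii $0<r_1<r_2<\cdots$ tending to $1$ such that, for all $g\in L$,
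\[
|y|\leq r_j\ \Rightarrow\ |g(y)|<r_{j+1},\qquad\quad
|y|\geq r_j\ \Rightarrow\ g(y)\neq0\ \text{ and }\ \Big|\frac{g(y)}{|g(y)|}-\frac{y}{|y|}\Big|\leq\frac1j.
\]
Let $c$ take the sphere of radius $\sqrt j$ to the sphere of radius $r_j$. Suppose that $\sqrt j\leq|x|\leq\sqrt{j+1}$ with $j\geq2$, and let $x'=c^{-1}gc(x)$. The first condition, for $g$ and $g^{-1}$, gives $\sqrt{j-1}<|x'|<\sqrt{j+2}$. The second then gives
\[
|x'-x|\leq\sqrt{j+2}-\sqrt{j-1}+\frac{\sqrt{j+1}}{j},
\]
which tends to $0$ as $j\to\infty$. Hence $(g,x)\mapsto c^{-1}gc(x)-x$ extends continuously by zero to the compact space $L\times(\bR^n\cup\{\infty\})$. It follows that $c^{-1}gc$ has bounded displacement, is uniformly continuous, and depends continuously on $g$ in the supremum metric. Its inverse is uniformly continuous because $L=L^{-1}$.
\end{proof}

\begin{prop}\label{disk}
$\bB\Homeo_{\partial}(D^n)$ is acyclic.
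\end{prop}
\begin{proof}
Given a cycle $z$ of positive degree, let $L$ be the union of the images of the based representatives of its simplices, and choose $c$ as in Lemma \ref{radial}. Then $c_*$ embeds $\bB\Gamma$ in $\bB\Homeo_{\partial}(D^n)$ as a simplicial subset that contains $z$. By Proposition \ref{bounded}, $z$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
Let $G=\Homeo_{\partial}(M)$, and let $Q$ be a nonempty box. Then $X(Q)$ is the increasing union of the simplicial sets $\bB G_{\overline{Q^j}}$. For large $j$ the set $\overline{Q^j}$ is a disk, and its boundary is the union of its frontier in $M$ and its intersection with $\partial M$. Therefore $G_{\overline{Q^j}}\cong\Homeo_{\partial}(D^n)$, and $Q$ is good by Proposition \ref{disk}. Proposition \ref{boxes} completes the proof.
\end{proof}

\begin{rem}
The case $U=\operatorname{int}(M)$ of Theorem \ref{main} is Thurston's theorem for the simplicial group of compactly supported families of homeomorphisms of $\operatorname{int}(M)$. So the version relative to a neighborhood of the boundary follows as well.
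\end{rem}

\begin{thebibliography}{McD80}
\bibitem[Bow11]{Bow11} J. Bowden, \emph{The homology of surface diffeomorphism groups and a question of Morita}, arXiv:1102.4283.
\bibitem[Bre93]{Bre93} G. E. Bredon, \emph{Topology and geometry}, Graduate Texts in Mathematics 139, Springer, 1993.
\bibitem[EK71]{EK71} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) 93 (1971), 63--88.
\bibitem[EM53]{EM53} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.
\bibitem[FMN24]{FMN24} F. Fournier-Facio, N. Monod and S. Nariman, \emph{The bounded cohomology of transformation groups of Euclidean spaces and discs}, with an appendix by A. Kupers, arXiv:2405.20395.
\bibitem[HR99]{HR99} S. Haller and T. Rybicki, \emph{On the perfectness of nontransitive groups of diffeomorphisms}, arXiv:math/9902095.
\bibitem[Jek12]{Jek12} S. Jekel, \emph{Powers of the Euler class}, Adv. Math. 229 (2012), 1949--1975.
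\bibitem[Mat71]{Mat71} J. N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971), 297--298.
\bibitem[Mat11]{Mat11} J. N. Mather, \emph{On the homology of Haefliger's classifying space}, in Differential Topology (Varenna, 1976), C.I.M.E. Summer Schools, Springer, 2011, 71--116.
\bibitem[McD80]{McD80} D. McDuff, \emph{The homology of some groups of diffeomorphisms}, Comment. Math. Helv. 55 (1980), 97--129.
\bibitem[Mei21]{Mei21} G. Meigniez, \emph{Quasi-complementary foliations and the Mather--Thurston theorem}, Geom. Topol. 25 (2021), 643--710.
\bibitem[Nar20]{Nar20} S. Nariman, \emph{A local to global argument on low dimensional manifolds}, Trans. Amer. Math. Soc. 373 (2020), 1307--1342; arXiv:1706.04602.
\bibitem[Nar23]{Nar23} S. Nariman, \emph{Thurston's fragmentation and c-principles}, Forum Math. Sigma 11 (2023); arXiv:2011.04156.
\bibitem[Seg78]{Seg78} G. Segal, \emph{Classifying spaces related to foliations}, Topology 17 (1978), 367--382.
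\bibitem[Thu74]{Thu74} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.
\bibitem[Yag14]{Yag14} T. Yagasaki, \emph{Groups of uniform homeomorphisms of covering spaces}, J. Math. Soc. Japan 66 (2014), 1227--1248; arXiv:1203.4028.
\end{thebibliography}
\end{document}
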